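# Environmental coupling in large ecosystems: From rhythmogenesis to an exact entropy of oscillation death

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many stable configurations can a landscape of identical habitats hold? We study this question for Rosenzweig–MacArthur patches linked by consumer dispersal and a common logistic environment, a model previously explored numerically for 2 and 16 patches. Two explicit numbers $\rho_-$ and $\rho_+$ organize its behavior on every connected network. If $\rho_-\ge1$ or $\rho_+\le0$, there is no oscillation death. Otherwise, for high dispersal and many patches, the number of stable steady states distinguishable at any fixed resolution is at least $e^{N(s-o(1))}$, where $s$ is the largest binary entropy on $[\rho_-,\rho_+]\cap[0,1]$. We prove a matching upper bound, with no assumption on degrees or mixing, whenever the carrying capacity is at most five times the half-saturation constant. For strong enrichment this independence of topology can fail. We also give conditions for global amplitude death and for rhythmogenesis from almost every initial condition.

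## I. Introduction

A sedentary resource and a mobile consumer can form stationary patchy distributions in a uniform landscape. Mimura and Murray traced this to the hump of the resource isocline [1], and a related mechanism was proposed for insect outbreaks [2]. Two patches with a mobile consumer already support asymmetric states [3]. For a large landscape, one wants to know which distributions are stable and how many there are.

Habitats may also interact through a shared environment, which can quench oscillations [4,5]. Arumugam, Dutta and Banerjee [6] coupled Rosenzweig–MacArthur patches by consumer dispersal and a logistic environmental resource. They found stable homogeneous steady states (amplitude death, AD), stable inhomogeneous steady states (oscillation death, OD), and oscillations created by coupling (rhythmogenesis). Their evidence was numerical continuation for two patches and simulation of a ring of sixteen.

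Multistability is known in related settings. It occurs in Turing patterns on networks [7,8] and in nonlocally coupled rings [9,10], where it has been studied numerically and by mean-field approximations. Spatial entropy has been used to count equilibria of bistable lattices [11], and binary entropy to count branch assignments of globally coupled phase oscillators [12]. The closest rigorous work concerns reaction–diffusion–ODE systems on a bounded domain. There, stable discontinuous states have been constructed near a stable constant state, with the second branch occupying a set of small measure [13]. Local self-activation is known to force instability [14]. These results give neither a count nor estimates uniform over networks.

In this paper we determine the exponential growth rate of the number of stable steady states of the model of Ref. [6] (Theorem 2). The upper bound covers all stable states, including those we do not construct. The lower bound needs no stable homogeneous state, and both bounds apply to rings, trees and dense graphs alike. Theorems 1 and 3 treat AD and rhythmogenesis.

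Section II introduces the model and Sec. III develops the stability estimates. The three collective behaviors are treated in Sec. IV. Section V examines the role of topology, and Sec. VI discusses the results.

## II. Mathematical Model

Consider $N\ge2$ patches on a connected graph with weights $w_{ij}=w_{ji}\ge0$ and Laplacian $(Lx)_i=\sum_jw_{ij}(x_i-x_j)$. Write $\langle x\rangle=N^{-1}\sum_ix_i$. The resources $V_i$, consumers $H_i$ and environment $E$ obey

$$
\begin{aligned}
\dot V_i&=p(V_i)\,[h(V_i)-H_i],\\
\dot H_i&=[\beta p(V_i)-m+\gamma q(E)]\,H_i-d\,(LH)_i,\\
\dot E&=q(E)\,[k(E)-\langle H\rangle],
\end{aligned}\tag{1}
$$

where all parameters are positive and

$$
p=\frac{\alpha V}{V+B},\quad h=\frac r\alpha\Big(1-\frac VK\Big)(V+B),\quad
q=\frac{\epsilon E}{E+C},\quad k=\frac{r_1}\epsilon\Big(1-\frac E{K_1}\Big)(E+C).
$$

This is the model of Ref. [6] on a general graph, with the environment measured per patch: our $E,K_1,C$ are theirs divided by $N$. Nonnegative solutions are bounded, because the derivative of $\beta\langle V\rangle+\langle H\rangle+\gamma E$ is at most a constant minus $m$ times this quantity.

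The isocline $h$ has its maximum $\hat h=r(K+B)^2/(4\alpha K)$ at $\hat V=(K-B)/2$. Also $h(0)=h(K-B)=h_0:=rB/\alpha$. We assume throughout that

$$
K>B,\qquad \epsilon\hat h<r_1C,\qquad \beta p(K)+\gamma q(K_1)>m. \tag{2}
$$

These say that the isocline has a hump, that consumers at density $\hat h$ cannot exhaust the environment, and that consumers can invade. For the parameters of Fig. 1 of Ref. [6], they hold for all $\epsilon\le1.37$.

For $0\le x\le\hat h$, let $U(x)$ be the larger root of $h(V)=x$. Let $\mathcal E(x)$ be the unique positive root of $k(E)=x$, at which $k'<0$. Put

$$
P(x)=\beta p(U(x)),\qquad \mu(x)=m-\gamma q(\mathcal E(x)).
$$

At consumer density $x$, $P$ is the consumer's gain in a resource-rich patch and $\mu$ is its mortality net of the environmental subsidy. The function $P$ is positive and decreasing, $\mu$ is increasing, and $\mu(0)<P(0)$. The two organizing numbers are

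$$
\rho_-=\frac{\mu(h_0)}{P(h_0)}=\frac{K\,\mu(h_0)}{\alpha\beta(K-B)},\qquad
\rho_+=\frac{\mu(\hat h)}{P(\hat h)}=\frac{(K+B)\,\mu(\hat h)}{\alpha\beta(K-B)}. \tag{3}
$$

If $\rho_+>0$, then $\rho_-<\rho_+$.

We measure dispersal by

$$
G=(I+dL)^{-1},\qquad \theta=\max_iG_{ii}\in[1/N,1].
$$

Section V shows that $\theta\le1/N+2/\sqrt d$ on every connected unweighted graph. Thus $\theta\to0$ whenever $N,d\to\infty$, at any relative rate.

Constants, including those in $O(\cdot)$, never depend on the graph, $N$ or $d$. The norm $\|\cdot\|$ is Euclidean, and $1_S$ is the indicator of a set $S$ of patches.

## III. Stability Analysis

We call a nonnegative steady state *stable* if its Jacobian has no eigenvalue with positive real part. The states we construct for the count are exponentially stable, so the count is the same under that stricter definition.

At a steady state put $g_i=\beta p(V_i)-m+\gamma q(E)$, so that $d(LH)_i=g_iH_i$. By connectedness, either $H\equiv0$ or all $H_i>0$. In the second case

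$$
\sum_ig_iH_i=0,\qquad \sum_ig_i=-d\sum_{i<j}w_{ij}\frac{(H_i-H_j)^2}{H_iH_j}\le0,\qquad d\,H^{T}LH=\sum_ig_iH_i^2. \tag{4}
$$

Moreover $M=dL-\operatorname{diag}(g_i)$ is positive semidefinite, since

$$
\eta^TM\eta=d\sum_{i<j}w_{ij}H_iH_j(\eta_i/H_i-\eta_j/H_j)^2 .
$$

For $E>0$, perturb $(V_i,H_i,E)$ by $(v_i,\eta_i,z/\sqrt N)$. The Jacobian $J$ is given by

$$
\begin{aligned}
\dot v_i&=a_iv_i-p(V_i)\eta_i,\\
\dot\eta_i&=\beta p'(V_i)H_iv_i-(M\eta)_i+\gamma q'(E)H_iz/\sqrt N,\\
\dot z&=-bz-q(E)\sqrt N\langle\eta\rangle .
\end{aligned}\tag{5}
$$

Here $b=-q(E)k'(E)$. We have $a_i=p(V_i)h'(V_i)$ if $V_i>0$, and $a_i=p'(0)(h_0-H_i)$ if $V_i=0$. In the latter case $a_i$ is itself an eigenvalue. Unless $H$ is uniform, the environment acts through a nonsymmetric rank-one term, which the estimates below must control.

**Lemma 1.** *Let $\rho_-<1$. Every stable steady state with $V\not\equiv0$ satisfies*

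$$
h_0\le H_i\le\hat h,\qquad V_i\le K-B,\qquad E=\mathcal E(\langle H\rangle),\qquad \mu(\langle H\rangle)>0 .
$$

*There is at most one stable steady state with $V\equiv0$. It is homogeneous and requires $\rho_-\le0$.*

*Proof.* If $H\equiv0$, a vanishing $V_i$ or $E$ gives the eigenvalue $r$ or $r_1$. The remaining state $(K,0,K_1)$ is unstable by (2). Hence $H>0$.

If $V\equiv0$, then (4) gives $\gamma q(E)=m$, so $H_i=k(E)$ for all $i$. Stability requires $k(E)\ge h_0$. Therefore $E\le\mathcal E(h_0)$ and $\mu(h_0)\le0$.

If $V\not\equiv0$, then (4) gives $m-\gamma q(E)>0$. Where $H$ is largest we have $g_i\ge0$, so $V_i>0$ and $H_i=h(V_i)\le\hat h$. Since $k(0)>\hat h$, the value $E=0$ would be unstable. Thus $E=\mathcal E(\langle H\rangle)$.

Where $H$ is smallest we have $g_i\le0$. Suppose $H_i<h_0$ there. Stability excludes $V_i=0$, so $V_i=U(H_i)$, and this is the largest of the $V_j$. All $g_j$ are then nonpositive, and (4) makes them zero. The state is homogeneous with $\mu(H_i)=P(H_i)$. This contradicts $\mu(H_i)<\mu(h_0)<P(h_0)<P(H_i)$. So $H\ge h_0$, which also gives $V\le K-B$. ∎

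The next lemma is a finite-network counterpart of the instability caused by self-activation [14]. It bounds the fraction of patches on the rising part of the isocline.

**Lemma 2.** *Let $\rho_-<1$ and $0<\zeta<\hat V/2$. As $\theta\to0$, the fraction of patches with $\zeta\le V_i\le\hat V-\zeta$ tends to zero, uniformly over stable steady states.*

*Proof.* Assume $V\not\equiv0$. Write $J=J_0+Q$ with $J_0=\operatorname{diag}(a_i)\oplus(-dL)\oplus0$. By Lemma 1, $|a_i|$ and $\|Q\|$ are $O(1)$. The $v$–$v$ block of $Q$ is zero.

Fix a constant $\kappa\ge1+\max|a_i|+\|Q\|$. Then $Z=(\kappa-J)^{-1}$ and $Z_0=(\kappa-J_0)^{-1}$ have norm at most 1. Split $Z_0=D+Y$, where $D$ is the $v$–$v$ block. In the Frobenius norm,

$$
\|Y\|_F^2\le\operatorname{tr}G+1\le2\theta N .
$$

Since $DQD=0$, the resolvent identity gives

$$
Z-D=Y+(YQZ_0+DQY)(I+QZ).
$$

Hence $\|Z-D\|_F=O(\sqrt{\theta N})$. Telescoping, for every integer $n\ge1$,

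$$
|\operatorname{tr}Z^n-\operatorname{tr}D^n|\le n\sqrt{2N+1}\,\|Z-D\|_F=O(nN\sqrt\theta).
$$

Stability implies $|\operatorname{tr}Z^n|\le3N\kappa^{-n}$. The patches in question have $a_i\ge a$ for some $a=a(\zeta)\in(0,\kappa)$. If their fraction is $f$, then $\operatorname{tr}D^n\ge fN(\kappa-a)^{-n}$. Therefore

$$
f\le3(1-a/\kappa)^n+O(n\kappa^n\sqrt\theta).
$$

Let $\theta\to0$ and then $n\to\infty$. ∎

**Lemma 3.** *Fix $\zeta>0$. Consider a steady state with $h_0+\zeta\le H_i\le\hat h$, $E=\mathcal E(\langle H\rangle)$ and $\mu(\langle H\rangle)\ge\zeta$, in which each $V_i$ is either zero or at least $\hat V+\zeta$. There is $c>0$, uniform for bounded $\gamma$, such that*

$$
\gamma\,\|H-\langle H\rangle\|\le c\sqrt N
$$

*implies $\operatorname{Re}\lambda\le-c$ for all eigenvalues $\lambda$ of $J$.*

*Proof.* Let $S=\{i:V_i>0\}$. There is $c_0>0$ with $a_i\le-c_0$ and $b\ge c_0$. Take an eigenvalue with $\operatorname{Re}\lambda>-c_0/2$. Eliminate $v$ and $z$ from (5), normalize $\|\eta\|=1$, and multiply by $\eta^*$:

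$$
\lambda+\eta^*M\eta+\sum_{i\in S}\frac{\omega_i^2|\eta_i|^2}{\lambda-a_i}
+\frac{\gamma qq'}{\lambda+b}\Big[N\langle H\rangle|\langle\eta\rangle|^2+\langle\eta\rangle\,\eta^*(H-\langle H\rangle)\Big]=0 .
$$

Here $\omega_i^2=\beta p(V_i)p'(V_i)H_i$ is bounded above and below on $S$.

The last two terms are $O(1)$ and $\eta^*M\eta\ge0$, so $|\lambda|=O(1)$. Thus $\operatorname{Re}\,\omega_i^2/(\lambda-a_i)\ge c_1$ for some $c_1\in(0,\alpha\beta]$. The first term in the bracket contributes a nonnegative real part. Taking real parts,

$$
\operatorname{Re}\lambda\le-\eta^*(M+c_1\operatorname{diag}1_S)\eta+O\big(\gamma\|H-\langle H\rangle\|/\sqrt N\big).
$$

We have $M\succeq0$ and $M+\alpha\beta\operatorname{diag}1_S\succeq dL+\zeta I$. A convex combination gives $M+c_1\operatorname{diag}1_S\succeq(c_1\zeta/\alpha\beta)I$, and the claim follows. ∎

## IV. Results

### A. Amplitude death

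**Theorem 1.** *The following hold on every network and for every $d>0$.*

*(a) If $\rho_-\ge1$, all positive solutions converge to a homogeneous coexistence state.*

*(b) If $\rho_+\le0$, no stable steady state is inhomogeneous. If also $K_1\le C$, all positive solutions converge to a homogeneous state with $V=0$.*

*Proof.* The first assertion of (b) follows from Lemma 1. For the rest we adapt Hsu's Lyapunov function [15].

In case (a), choose $H^*\in(0,h_0]$ with $\mu(H^*)=P(H^*)$, and put $V^*=U(H^*)$, $E^*=\mathcal E(H^*)$. In case (b), put $V^*=0$, define $E^*$ by $\gamma q(E^*)=m$, and put $H^*=k(E^*)$. Here $k$ is decreasing and $H^*\ge\hat h$.

Write $p^*=p(V^*)$, $q^*=q(E^*)$, and set

$$
\mathcal W=\sum_i\Big[\beta\int_{V^*}^{V_i}\Big(1-\frac{p^*}{p}\Big)dV+H_i-H^*\ln H_i\Big]+N\gamma\int_{E^*}^E\Big(1-\frac{q^*}q\Big)dE .
$$

Then

$$
\dot{\mathcal W}=\beta\sum_i[p(V_i)-p^*][h(V_i)-H^*]+N\gamma[q(E)-q^*][k(E)-H^*]-dH^*\sum_{i<j}w_{ij}\frac{(H_i-H_j)^2}{H_iH_j}.
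$$

Each term is nonpositive. In (a) this follows from the concavity of $h$ and $k$, with $h(0)\ge H^*$ and $k(0)>H^*$. In (b) it follows from $h\le H^*$ and the monotonicity of $k$.

The sublevel sets of $\mathcal W$ are compact, allowing $V_i=0$ in (b). On an invariant subset of $\{\dot{\mathcal W}=0\}$, $E=E^*$ and $H$ is uniform. The third equation of (1) gives $H_i=H^*$, and the second gives $V_i=V^*$. LaSalle's principle finishes the proof. ∎

### B. Oscillation death for high dispersal

Fix a resolution $\delta\in(0,\hat V)$. Let $\mathcal N_\delta$ be the largest number of stable steady states such that any two differ by more than $\delta$ in the resource density of some patch. Define

$$
\sigma(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho),\qquad
s=\max\{\sigma(\rho):\rho\in[\rho_-,\rho_+]\cap[0,1]\}.
$$

**Theorem 2.** *Let $\rho_-<1$ and $\rho_+>0$. Keep the local parameters fixed and take any sequence of networks and dispersal rates with $\theta\to0$. Then $\liminf N^{-1}\ln\mathcal N_\delta\ge s>0$. Moreover*

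$$
\boxed{\ \lim\frac{\ln\mathcal N_\delta}{N}=s\ } \tag{6}
$$

*provided that at least one of the following holds:*

*(i) $K\le5B$;*

*(ii) $\rho_-\le1/2$;*

*(iii) $d\lambda_2(L)\to\infty$, where $\lambda_2(L)$ is the smallest positive eigenvalue of $L$.*

Together with Theorem 1, this shows that OD is possible on some network exactly when $\rho_-<1$ and $\rho_+>0$. The baseline parameters of Ref. [6] have $K=3.125B$, so (i) applies. For the per-patch parameters of its Fig. 9(c), formula (3) gives $\rho_-\approx0.357$ and $\rho_+\approx0.477$, so $s\approx0.692$.

#### 1. Formation of inhomogeneous steady states

Fix $\rho\in(\rho_-,\rho_+)\cap(0,1)$. Let $x_\rho\in(h_0,\hat h)$ be the unique zero of $\mu-\rho P$.

**Proposition 1.** *Let $S_0$ contain each patch independently with probability $\rho$. For small $\theta$, with probability at least $1-\theta^{1/4}$, there is a set $S$ with $|S\triangle S_0|\le\theta^{1/4}N$ that supports an exponentially stable steady state. In this state $V_i=0$ off $S$, $V_i=U(H_i)$ on $S$, and $H_i=x_\rho+O(\sqrt\theta)$ for every $i$. Its decay rate is bounded below independently of the network.*

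*Proof.* **Repairing the pattern.** A random pattern may contain resource-free regions too large for dispersal to keep empty. We remove such defects by a penalized minimization, in the manner of Ekeland's principle [16].

For a set $S$ put $\xi=1_S-\rho$, $u=G\xi$ and $\Phi(S)=\xi^TG\xi\ge0$. Choose $S$ to minimize

$$
\Phi(S)+2\sqrt\theta\,|S\triangle S_0| .
$$

Comparison with $S_0$ gives $|S\triangle S_0|\le\Phi(S_0)/(2\sqrt\theta)$. The expectation of $\Phi(S_0)$ is $\rho(1-\rho)\operatorname{tr}G\le\theta N/4$. Markov's inequality gives the stated probability.

Removing or adding patch $i$ changes $\Phi$ by $G_{ii}\mp2u_i$. Minimality therefore gives $u_i\le2\sqrt\theta$ on $S$ and $u_i\ge-2\sqrt\theta$ off $S$.

Now use $u+dLu=\xi$. At a maximum of $u$ we have $u_i\le\xi_i$, so either $i\in S$ or $u_i<0$. At a minimum, either $i\notin S$ or $u_i>0$. Hence

$$
\max_i|u_i|\le2\sqrt\theta .
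$$

In particular $S\ne\emptyset$ for small $\theta$, because $\langle u\rangle=|S|/N-\rho$.

**Solving with the environment fixed.** For $x$ near $x_\rho$, consider

$$
d(LH)_i=H_i\,[P(H_i)1_S(i)-\rho P(x)]. \tag{7}
$$

Try $H^\pm=y\,[1+P(y)u]$ with $y=x\pm A\sqrt\theta$. Since $dLu=\xi-u$, the left side minus the right side is

$$
\rho y\,[P(x)-P(y)]+O(\sqrt\theta),
$$

with a constant independent of $A$ once $\theta$ is small. As $P'<0$, a large fixed $A$ makes $H^-\le H^+$ a subsolution and a supersolution. Monotone iteration gives a solution $H(x)=x+O(\sqrt\theta)$.

This solution is unique in $(0,\hat h)^N$. Suppose $H$ and $\tilde H$ are solutions with $t=\max_iH_i/\tilde H_i>1$. At a maximizing patch,

$$
0\ge d\,[L(t\tilde H-H)]_i=H_i\,[P(\tilde H_i)-P(H_i)]\,1_S(i)\ge0 .
$$

So $i\notin S$, and all its neighbors are maximizers too. Connectedness then forces $S=\emptyset$, a contradiction. Uniqueness and compactness make $H(x)$ continuous in $x$.

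**Matching the environment.** The continuous function

$$
\mu(\langle H(x)\rangle)-\rho P(x)=\mu(x)-\rho P(x)+O(\sqrt\theta)
$$

has a zero within $O(\sqrt\theta)$ of $x_\rho$. At this zero, $V=U(H)1_S$ and $E=\mathcal E(\langle H\rangle)$ complete $H$ to a steady state of (1). Lemma 3 applies, because $\|H-\langle H\rangle\|=O(\sqrt{\theta N})$ and $\mu(x_\rho)=\rho P(x_\rho)>0$. ∎

*Proof of the lower bound in Theorem 2.* Note that $N\ge1/\theta\to\infty$. With probability tending to one, $S_0$ satisfies Proposition 1 and $\big||S_0|-\rho N\big|\le N^{2/3}$. Each such set has probability $e^{-N\sigma(\rho)+o(N)}$, so there are at least $e^{N\sigma(\rho)-o(N)}$ of them.

A given $S$ lies within distance $\theta^{1/4}N$ of only $e^{o(N)}$ sets. We therefore obtain at least $e^{N\sigma(\rho)-o(N)}$ different supports. States with different supports differ by at least $\hat V>\delta$ in some patch. Taking the supremum over $\rho$ gives the bound. ∎

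#### 2. Counting all stable steady states

*Proof of the upper bound in Theorem 2.* By Lemma 1 we may discard one state and assume $V\not\equiv0$. All $o(\cdot)$ terms below are uniform over the remaining stable states.

**Reduction to supports.** Put $S=\{i:V_i>\hat V/2\}$. If $V_i\ge\hat V$, then $V_i=U(H_i)$. If $0<V_i<\hat V$, then $U(H_i)=2\hat V-V_i$. Lemma 2, with $\zeta$ arbitrarily small, gives

$$
\big\langle|V-U(H)1_S|\big\rangle=o(1). \tag{8}
$$

Next, $H$ has few macroscopic degrees of freedom. At most $(1+\theta^{-1/2})\operatorname{tr}G\le2\sqrt\theta N$ eigenvalues of $dL$ lie below $\theta^{-1/2}$. By (4), $dH^TLH=O(N)$, so $H$ is within $O(\theta^{1/4}\sqrt N)$ of the span of their eigenvectors.

In that span, the ball of radius $\hat h\sqrt N$ has a $\theta^{1/4}\sqrt N$-net with at most

$$
(1+2\hat h\theta^{-1/4})^{2\sqrt\theta N}=e^{o(N)}
$$

points. Clip their coordinates to $[h_0,\hat h]$. Each stable state then has a net point $X$ with $\langle|H-X|\rangle=o(1)$. By (8) and the uniform continuity of $U$, also $\langle|V-U(X)1_S|\rangle=o(1)$.

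Label the state by $(X,S)$. All but $o(N)$ of its $V_i$ lie within $\delta/2$ of $U(X_i)1_S(i)$. Record the exceptional patches and, for each, the interval $[j\delta,(j+1)\delta)$ containing $V_i$. There are $e^{o(N)}$ possible records. Two states with the same label and record differ by at most $\delta$ in every $V_i$.

It remains to show that, for each $X$, at most $e^{Ns+o(N)}$ sets $S$ occur.

**The case $\rho_-\le1/2$.** If $\rho_+\ge1/2$, then $s=\ln2$ and there is nothing to prove. Otherwise, the second relation in (4) and Eq. (8) give

$$
P(\hat h)\,|S|/N\le\mu(\hat h)+o(1).
$$

So $|S|/N\le\rho_++o(1)$, and there are at most $e^{N\sigma(\rho_+)+o(N)}$ such sets.

From now on $\rho:=\rho_->1/2$, so $s=\sigma(\rho)$. The first relation in (4) gives

$$
\langle1_SP(H)H\rangle=\mu(\langle H\rangle)\langle H\rangle+o(1). \tag{9}
$$

**The case $d\lambda_2\to\infty$.** Here $\|H-\langle H\rangle\|^2=O(N/(d\lambda_2))=o(N)$. Equation (9) gives

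$$
|S|/N=\mu(\langle H\rangle)/P(\langle H\rangle)+o(1)\ge\rho-o(1),
$$

and the count follows.

**The case $K\le5B$.** Now $H$ need not be nearly uniform. Put

$$
x_i=\frac{X_i}{h_0},\qquad y_i=\frac{X_iP(X_i)}{h_0P(h_0)},\qquad \ell=\ln\frac{\rho}{1-\rho}>0 .
$$

Since $\mu(\langle H\rangle)\ge\mu(h_0)$, Eq. (9) yields $\sum_{i\in S}y_i\ge\rho\sum_ix_i-o(N)$. By the exponential Markov inequality, the number of such sets is at most

$$
e^{o(N)}\prod_i(1+e^{\ell y_i})e^{-\ell\rho x_i}
=e^{N\sigma(\rho)+o(N)}\prod_i\big[1-\rho+\rho e^{\ell(y_i-1)}\big]e^{-\ell\rho(x_i-1)}. \tag{10}
$$

We show that every factor in the last product is at most 1. Drop the index, and set $R=K/B$ and $t=(K-B-U(X))/B\ge0$. Direct substitution gives

$$
x-1=\frac{t(R-1-t)}R,\qquad y-1=\frac{t(R-2-t)}{R-1},\qquad x-y=\frac{t(1+t)}{R(R-1)} .
$$

If $y\le1$ the claim is immediate, because $x\ge1$. Otherwise $0<t<R-2$, and $t(R-2-t)^2\le\frac4{27}(R-2)^3$. For $R\le5$ this gives

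$$
(y-1)^2\le\frac{4R(R-2)^3}{27(R-1)}\,(x-y)\le5\,(x-y).
$$

For $\tau\ge0$, the second derivative of $\ln(1-\rho+\rho e^\tau)$ is at most $\rho(1-\rho)$, because $\rho>1/2$. Also $(1-\rho)\ell=\ell/(1+e^\ell)\le1/3$. Hence

$$
\ln\big[1-\rho+\rho e^{\ell(y-1)}\big]\le\ell\rho\Big[y-1+\frac{(y-1)^2}6\Big]\le\ell\rho\,(x-1).
$$

This bounds (10) by $e^{Ns+o(N)}$ and completes the proof. ∎

### C. Rhythmogenesis for low dispersal

Let $\Delta=\max_i\sum_jw_{ij}$.

**Theorem 3.** *Let $\rho_->0$ and $\rho_+<1$. There is $d_0>0$, depending only on the local parameters, such that no network with $d\Delta\le d_0$ has a stable steady state. On such a network, the solution from Lebesgue-almost every positive initial condition is bounded and does not converge.*

*Proof.* Suppose a stable state exists. Lemma 1 gives $h_0\le H_i\le\hat h$, so $g_i$ and $\|M\|$ are $O(d\Delta)$.

Define $V^*$ by $\beta p(V^*)=\mu(\langle H\rangle)$. Since $[\mu(h_0),\mu(\hat h)]\subset(0,\beta p(\hat V))$, $V^*$ lies in a fixed compact subset of $(0,\hat V)$. Moreover $V_i=V^*+O(d\Delta)$ and $H_i=h(V^*)+O(d\Delta)$.

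Thus $\|J-J^*\|=O(d\Delta)$, where $J^*$ is (5) with these uniform values and $M=0$. The matrix $J^*$ is orthogonally similar to the direct sum of one $3\times3$ block and $N-1$ copies of

$$
\begin{pmatrix}ph'&-p\\ \beta p'h&0\end{pmatrix}\Bigg|_{V=V^*}.
$$

This block has trace bounded below by a positive constant. So $J^*$ has an eigenvalue with real part bounded away from zero on the positive side.

The blocks are bounded. Near the spectrum, which has at most five points, the resolvent of $J^*$ is therefore $O(\operatorname{dist}^{-3})$, uniformly in $N$. The spectrum of $J^*+t(J-J^*)$, $0\le t\le1$, stays within $O((d\Delta)^{1/3})$ of these points. By continuity in $t$, $J$ has an unstable eigenvalue when $d\Delta$ is small. This is a contradiction.

The last claim follows by a standard argument [17]. By the center-stable manifold theorem, each steady state has a neighborhood in which the points that never leave lie on a submanifold of positive codimension. Countably many such neighborhoods cover all steady states. Every convergent solution starts in a preimage of one of these submanifolds under an integer-time map, and these preimages form a null set. ∎

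Both inequalities in Theorem 3 are sharp, apart from their endpoints.

- If $\rho_-<1<\rho_+$, the homogeneous state with $\mu(H)=P(H)$ is stable on every network, by Lemma 3.
- If $\rho_-<0<\rho_+$, the state with $V=0$ and $\mu(H)=0$ is stable on every network. Its eigenvalues are $p'(0)(h_0-H)$, the nonzero eigenvalues of $-dL$, and the roots of $\lambda^2+b\lambda+\gamma qq'H$.

Suppose the isolated patch is at rest with $m>P(\hat h)$. As $\epsilon$ increases from zero, $\rho_+$ first reaches 1 at

$$
\epsilon_R=q_R\Big(1+\frac C{E_R}\Big),\qquad
q_R=\frac{m-P(\hat h)}\gamma,\qquad
E_R=\frac{K_1}2\Bigg(1+\sqrt{1-\frac{4q_R\hat h}{r_1K_1}}\Bigg),
$$

provided the root is real and (2) holds there. For the parameters of Fig. 5(a) of Ref. [6], this formula gives $\epsilon_R\approx0.1605$, the onset found there by continuation.

## V. Network Structure

We first check that $\theta\to0$ places no restriction on the shape of an unweighted network.

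**Proposition 2.** *If all nonzero weights are at least 1, then $\theta\le1/N+2/\sqrt d$.*

*Proof.* Take a connected set of $n$ patches containing $i$. For any vector $x$, it contains a patch $j$ with $|x_j|\le\|x\|/\sqrt n$, joined to $i$ by at most $n-1$ edges. By Cauchy–Schwarz,

$$
x_i^2\le\Big(\frac{\|x\|}{\sqrt n}+\sqrt{(n-1)\,x^TLx}\Big)^2\le\Big(\frac1n+\frac{n-1}d\Big)\,x^TG^{-1}x .
$$

Take $x$ to be the $i$th column of $G$, and $n=\min(N,\lceil\sqrt d\,\rceil)$. ∎

The bound includes rings with $N\gg\sqrt d$, where $d\lambda_2\to0$ and the consumer is not mixed across the landscape.

Some hypothesis such as (i)–(iii) is needed in Theorem 2. Under strong enrichment, a small source community can subsidize the rest of the network.

**Proposition 3.** *There are parameters satisfying (2), with $1/2<\rho_-<1$, and weighted networks with $\theta\to0$ on which $\liminf N^{-1}\ln\mathcal N_\delta>s$.*

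*Proof.* Fix $\alpha\beta/2<m<\alpha\beta$ and first put $\gamma=0$. As $K\to\infty$, $P\to\alpha\beta$ uniformly on $[h_0,\hat h]$. So $s\to\sigma(m/\alpha\beta)<\ln2$.

Put $x=\hat h/2$ and $y=2h_0$. For large $K$, define $f\in(0,1)$ and $w>0$ by

$$
(1-f)\,w\,(x-y)=[P(x)-m]\,x,\qquad f\,w\,(x-y)=[m-P(y)/2]\,y. \tag{11}
$$

Since $y/x\to0$, also $f\to0$. Fix $K$ with $(1-f)\ln2>s$, and then fix $\epsilon$ satisfying (2).

Let $d=1$. Take two complete graphs with unit weights and sizes $N-2n$ and $2n$, where $2n/N\to1-f$. Join every pair across them with weight $w/N$. Adding edges decreases $G_{ii}$, so $\theta=O(1/N)$.

Let $S$ consist of the first community and any $n$ patches of the second. Seek a steady state with $V=U(H)1_S$. Let $H$ equal $x'$ on the first community, and $y_1$ or $y_0$ on the occupied or empty half of the second.

The difference of the equations for the two halves, divided by $2n$, reads $y_1-y_0=O(1/n)$. In the limit $n\to\infty$, $\gamma\to0$, their mean and the equation for $x'$ reduce to (11).

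Divide the two equations (11) by $x$ and $y$, respectively. Their Jacobian in $(\ln x,\ln y)$ is strictly diagonally dominant, because $P'<0$. The implicit function theorem gives a solution near $(x,y,y)$ for all small $\gamma>0$ and large $N$.

Lemma 3 makes this state stable for small fixed $\gamma$. Hence $\mathcal N_\delta\ge\binom{2n}n=e^{N(1-f)\ln2-o(N)}$. Since $s$ is continuous in $\gamma$, the strict inequality persists. ∎

## VI. Discussion

The environment enters the classification through its subsidy to the consumer, which sets $\rho_-$ and $\rho_+$. Under assumptions (2), the regimes are as follows.

| Regime | On every network | As $\theta\to0$ |
|---|---|---|
| $\rho_-\ge1$ | Global AD | No OD |
| $\rho_-<1<\rho_+$ | Stable homogeneous coexistence | Exponentially many OD states |
| $0<\rho_-<\rho_+<1$ | Rhythmogenesis for small $d\Delta$ | Exponentially many OD states; no AD, by Lemma 2 |
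| $\rho_-<0<\rho_+$ | Stable state with $V=0$ | Exponentially many OD states |
| $\rho_+\le0$ | No OD; global AD if $K_1\le C$ | No OD |

Ecologically, consumers produced in rich patches keep the empty patches empty, and the losses in empty patches hold the rich ones beyond the hump of the isocline. This balance constrains the proportion of rich patches but leaves their location almost free. It operates even when an isolated patch does not oscillate. For the resting patch of Ref. [6], with $m=0.3$ and $\beta=0.5$, formula (3) gives $s\to0.362$ as $\epsilon\to0$. When $1/2\in[\rho_-,\rho_+]$, the exponent is $\ln2$: the landscape holds one bit per patch to leading order.

The results have limits. Theorem 2 is asymptotic, gives no explicit threshold for $\theta$, and counts states at an arbitrary but fixed resolution. It says nothing about basin sizes or coexisting oscillatory attractors. Theorem 3 proves persistent motion without deciding whether it is periodic or chaotic. Finally, when $K>5B$, $\rho_->1/2$ and mixing is poor, Proposition 3 shows that topology can raise the entropy. Its exact value in that regime remains open.

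## References

[1] M. Mimura and J. D. Murray, J. Theor. Biol. **75**, 249 (1978).

[2] A. Hastings, S. Harrison, and K. McCann, Proc. R. Soc. Lond. B **264**, 1837 (1997).

[3] V. A. A. Jansen, Theor. Popul. Biol. **59**, 119 (2001).

[4] V. Resmi, G. Ambika, and R. E. Amritkar, Phys. Rev. E **84**, 046212 (2011).

[5] D. Ghosh and T. Banerjee, Phys. Rev. E **90**, 062908 (2014).

[6] R. Arumugam, P. S. Dutta, and T. Banerjee, *Environmental coupling in ecosystems: From oscillation quenching to rhythmogenesis*, arXiv:1604.03150.

[7] H. Nakao and A. S. Mikhailov, Nat. Phys. **6**, 544 (2010).

[8] M. Wolfrum, Physica D **241**, 1351 (2012).

[9] I. Schneider, M. Kapeller, S. Loos, A. Zakharova, B. Fiedler, and E. Schöll, Phys. Rev. E **92**, 052915 (2015).

[10] P. S. Dutta and T. Banerjee, Phys. Rev. E **92**, 042919 (2015).

[11] S.-N. Chow and J. Mallet-Paret, IEEE Trans. Circuits Syst. I **42**, 746 (1995).

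[12] M. Komarov and A. Pikovsky, *The Kuramoto model of coupled oscillators with a bi-harmonic coupling function*, arXiv:1404.7292.

[13] S. Cygan, A. Marciniak-Czochra, G. Karch, and K. Suzuki, arXiv:2111.01214; S. Cygan, A. Marciniak-Czochra, and G. Karch, arXiv:2206.15161.

[14] A. Marciniak-Czochra, G. Karch, and K. Suzuki, J. Math. Biol. **74**, 583 (2017).

[15] S.-B. Hsu, Math. Biosci. **39**, 1 (1978).

[16] I. Ekeland, J. Math. Anal. Appl. **47**, 324 (1974).

[17] M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987), Theorem III.7; I. Panageas and G. Piliouras, arXiv:1605.00405.
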